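\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,times,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\allowdisplaybreaks

\begin{document}
\title{\Large\bf Flexibility and rigidity of the prescribed Q-curvature problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask which sign-changing functions are Q-curvatures in a fixed conformal class on a closed manifold of even dimension $n\ge4$. Suppose that $n=4$, or that the kernel of the critical GJMS operator consists of constants. We show that solvability can be forced by the germ of the prescribed function at one point. For every $\alpha<1$, the Q-curvatures contain an open and dense set of sign-changing functions in the $C^\alpha$ topology, and a generic such function is the Q-curvature of infinitely many conformal metrics. The range of $\alpha$ is sharp. If the operator is nonnegative with kernel the constants, and the total Q-curvature is nonpositive or exceeds that of the sphere, then a nonempty $C^1$-open set of sign-changing functions is omitted. In particular, in the null case a change of sign is not sufficient, although it is the only obstruction that is stable under uniform approximation.
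\end{abstract}

\section{Introduction}

On a closed surface $(M^2,g)$, the metric $e^{2u}g$ has Gaussian curvature $f$ exactly when
$$-\Delta_gu+K_g=fe^{2u}.$$
For $K_g\equiv0$, Kazdan and Warner \cite{KW} solved this problem completely: a smooth function $f\not\equiv0$ occurs if and only if it changes sign and $\int_Mf<0$. On a closed connected manifold $(M^n,g)$ of even dimension $n\ge4$, the corresponding equation is
\begin{equation}\label{eq}
Pu+Q=fe^{nu}.
\end{equation}
Here $Q$ is Branson's Q-curvature and $P$ is the critical GJMS operator \cite{GJMS}, which is the Paneitz operator when $n=4$. The operator $P$ is self-adjoint \cite{GZ}, has leading part $(-\Delta_g)^{n/2}$ and annihilates constants. The solutions of \eqref{eq} correspond to the metrics $e^{2u}g$ of Q-curvature $f$. Put
$$\kappa=\int_MQ,\qquad \Lambda=(n-1)!\,|\mathbb S^n|.$$
The number $\kappa$ is a conformal invariant, and it equals $\Lambda$ on the round sphere. Every solution satisfies $\int_Mfe^{nu}=\kappa$, which imposes a sign condition on $f$. A function that changes sign satisfies this condition for all $\kappa$.

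Most existence results assume that
\begin{equation}\label{P}\tag{P}
P\ge0\quad\text{and}\quad\ker P=\{\text{constants}\}.
\end{equation}
Under \eqref{P}, if $0<\kappa<\Lambda$, every $f$ that is positive somewhere occurs \cite{CY,BFR,NZ}. If $\kappa<0$, there are solutions when the positive part of $f$ is small compared with its negative part \cite{BFR,Ga}. For $\kappa>\Lambda$ the basic results are those of Djadli and Malchiodi \cite{DM} and Ndiaye \cite{Nd}, which concern curvatures of one sign. In the null case $Q\equiv0$, Ge and Xu \cite{GX} proved that the two conditions of Kazdan and Warner remain sufficient; see also \cite{NZ,Li}. Following the work of Struwe \cite{St} on the torus, Ng\^o and Zhang \cite{NZ19} and M.~Li \cite{Li} described how these solutions blow up as $\max f$ decreases to zero. The other condition, $\int_Mf<0$, is known not to be necessary \cite{GX,NZ19}. This leaves open what takes its place, and whether a change of sign is enough. The obstructions known to us come from conformal vector fields or from nonconstant elements of $\ker P$ \cite{Go}, and they give no information on these questions.

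We show that the answer depends on the topology in which functions are compared. Below $C^1$ the sign is the only stable obstruction. In $C^1$ there are others.

\begin{definition}
We denote by $\mathcal Q$ the set of continuous functions $f$ for which \eqref{eq} has a solution $u\in\bigcap_{s<\infty}W^{n,s}(M)$. Such a solution is classical if $f$ is H\"older continuous, and smooth if $f$ is smooth.
\end{definition}

\begin{definition}
We say that $(M,g)$ satisfies (U) if no nonzero element of $\ker P$ vanishes on a nonempty open set.
\end{definition}

Condition (U) holds if $\ker P$ consists of constants, and also if $g$ is real analytic. It holds for \emph{every} metric when $n=4$. Indeed, if $P\psi=0$, then in local coordinates $Y=(\psi,\partial\psi,\Delta_g\psi)$ satisfies $|\Delta_gY|\le C(|Y|+|\nabla Y|)$, and Aronszajn's unique continuation theorem for systems \cite{Ar} applies. Our first two theorems assume nothing about $\kappa$ or the sign of $P$.

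\begin{theorem}\label{germ}
Let $(M,g)$ be a closed connected manifold of even dimension $n\ge4$ satisfying {\rm(U)}, and let $p\in M$. There is a smooth function $\phi$, vanishing to infinite order at $p$, with the following property. Every continuous function on $M$ that agrees with $\phi$ in some neighborhood of $p$ is the Q-curvature of a sequence of conformal metrics whose volumes tend to infinity.
\end{theorem}

For $0\le\alpha<1$, let $\mathcal C^\alpha$ be the closure of $C^\infty(M)$ in the H\"older space $C^{0,\alpha}(M)$, so that $\mathcal C^0=C^0(M)$. Let $\mathcal S^\alpha\subset\mathcal C^\alpha$ be the open set of sign-changing functions.

\begin{theorem}\label{flex}
Let $(M,g)$ be as in Theorem \ref{germ}.
\begin{enumerate}[\rm(a)]
\item Let $f$ be smooth and $f(p)=0$. There are smooth functions $f_j\in\mathcal Q$, equal to $f$ outside $B_{1/j}(p)$, which are bounded in $C^1$ and converge to $f$ in $C^{0,\alpha}$ for every $\alpha<1$.
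\item For $0\le\alpha<1$, the set $\mathcal Q$ contains an open and dense subset of $\mathcal S^\alpha$. For all $f$ in a residual subset of $\mathcal S^\alpha$, equation \eqref{eq} has infinitely many solutions, with unbounded volumes.
\item Let $f$ be smooth, and let $U$ be a connected open set on which $f$ takes both signs. Then $f\circ\Psi\in\mathcal Q$ for some diffeomorphism $\Psi$ compactly supported in $U$.
\end{enumerate}
\end{theorem}

In particular, if $\kappa=0$, the uniform closure of $\mathcal Q$ is exactly the set of continuous functions that have a zero. On a flat two-torus, by contrast, the closure lies in the half-space $\{\int_Mf\le0\}$. The next theorem shows that the restriction $\alpha<1$ is sharp.

\begin{theorem}\label{rigid}
Let $(M,g)$ be a closed connected manifold of even dimension $n\ge4$ satisfying \eqref{P}. Let $f_0\ge0$ be a smooth function with exactly one zero, at which its Hessian is nondegenerate. There is $\lambda_0>0$ such that, for $0<\lambda<\lambda_0$ and $f\in C^1(M)$, equation \eqref{eq} has no solution in either of the following cases:
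\begin{enumerate}[\rm(a)]
\item $\kappa\le0$ and $\|f-(f_0-\lambda)\|_{C^1}\le\lambda^2$;
\item $\kappa>\Lambda$ and $\|f-(\lambda-f_0)\|_{C^1}\le\lambda^2$.
\end{enumerate}
\end{theorem}

These functions change sign when $\lambda$ is small. In the null case, part (a) says that the solvability of the family $f_0-\lambda$, which holds for $\lambda$ between the mean and the maximum of $f_0$, is lost before $\lambda$ reaches the minimum. We also obtain a converse to the existence theorem in the subcritical range.

\begin{corollary}\label{cor}
Assume \eqref{P} and $\kappa\ne\Lambda$. The following are equivalent:
\begin{enumerate}[\rm(i)]
\item $0<\kappa<\Lambda$;
\item every smooth sign-changing function belongs to $\mathcal Q$;
\item every smooth sign-changing function is a $C^1$ limit of elements of $\mathcal Q\cap C^1(M)$.
\end{enumerate}
\end{corollary}

We do not treat nonexistence at $\kappa=\Lambda$, and we do not claim a test that decides solvability for each individual smooth function.

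Density theorems are known for the scalar and fractional Nirenberg problems on spheres, where they are obtained by gluing bubbles \cite{YYLi,TWZ}. Our mechanism is different and has no second order counterpart. We use a function $w$ which is positive on the support of $Pw$ and negative outside a given small open set. For $n=2$ the maximum principle forbids this. Large multiples of polyharmonic functions were used to produce blow-up in Euclidean space by Adimurthi, Robert and Struwe \cite{ARS} and by Hyder, Iula and Martinazzi \cite{HIM}. Our function comes from solutions with poles. The rearrangement in Theorem \ref{flex}(c) is an idea of Kazdan and Warner \cite{KW75}, and the new point there is that $\Psi$ can be localized in $U$.

Nonexistence for functions with one small nodal domain was recently proved for the scalar curvature on flat tori by Li, Wu and Zhou \cite{LWZ}, using a Pohozaev identity and the maximum principle. We also use a Pohozaev identity. Our main difficulty is that, without a maximum principle, the total absolute curvature has no evident bound. We bound it by means of a regularized energy.

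Throughout, integrals are taken with respect to the volume of $g$, and $\la\cdot,\cdot\ra$ is the $L^2$ pairing. We write $d=d(x,y)$ for the distance, $\bar u$ for the mean of $u$, $\varphi^\pm=\max(\pm\varphi,0)$ and $\Delta=\Delta_g$. The positive constants $c,C$ may change from line to line, and $A\simeq B$ means $cB\le A\le CB$. An operator and its kernel are denoted by the same letter.

In Section \ref{s2} we construct the function $w$ and prove a local solvability result. Section \ref{s3} contains the a priori estimates. The theorems are proved in Section \ref{s4}.

\section{Peak functions and local solvability}\label{s2}

Let $G$ be the operator that inverts $P$ on $(\ker P)^\perp$ and vanishes on $\ker P$. It is a classical pseudodifferential operator of order $-n$ with principal symbol $|\xi|^{-n}$. We use two standard facts about kernels (see \cite[Chapter VI]{Stein} and \cite[Chapter 7]{Ta}). First, if $R$ has order at most $-n-1$, then
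\begin{equation}\label{R}
R\in C^{0,1/2}(M\times M),\qquad|\nabla^jR|\le Cd^{1/2-j}\quad(j=1,2).
\end{equation}
Second, near the diagonal $G=\gamma\log(1/d)+R_1$, where $\gamma=2/\Lambda$ and $R_1$ has order at most $-n-1$. In particular,
\begin{equation}\label{G}
G=\gamma\log\frac1d+O(1),\qquad|\nabla G|\le\frac Cd,\qquad-\Delta_yG=\frac{\gamma(n-2)}{d^2}+O(d^{-3/2}).
\end{equation}
In this section we assume (U).

\begin{lemma}\label{peak}
Let $U\subset M$ be a nonempty open set. There are $w,u_0\in C^\infty(M)$ such that, with $q=Pu_0+Q$:
\begin{enumerate}[\rm(i)]
\item $w\le-1$ on $M\setminus U$, and $\Omega=\{w>1\}$ is nonempty;
\item $Pw$ and $q$ are supported in $\{w\ge1\}$;
\item $P-nq$ is invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
By (U), there are points $x_1,\dots,x_k\in U$ whose evaluation functionals form a basis of $(\ker P)^*$. Hence we can choose constants $c_i$ so that the distribution $\sum_i(c_i\delta_{x_i}-\Delta\delta_{x_i})$ annihilates $\ker P$. The function
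$$w_0=\sum_i\big(c_iG(\cdot,x_i)-\Delta_yG(\cdot,x_i)\big)$$
is then smooth and satisfies $Pw_0=0$ away from the $x_i$. Since $n>2$, \eqref{G} shows that it tends to $+\infty$ at each $x_i$. After subtracting a constant, $w_0\le-1$ on $M\setminus U$. Let $\theta$ be smooth and nondecreasing, with $\theta(t)=t$ for $t\le1$ and $\theta(t)=2$ for $t\ge3$. Then $w=\theta(w_0)$ extends smoothly to $M$, satisfies (i), and $Pw=0$ on $\{w<1\}$.

Since restriction to $\Omega$ is injective on $\ker P$, there is $q_0\in C_c^\infty(\Omega)$ with $q_0-Q\perp\ker P$. Put $A_0=P-nq_0$. Let $Z$ be its kernel and $Z_-$ the sum of its negative eigenspaces. Both are finite dimensional. If $Z=0$ we take $q=q_0$. Otherwise we perturb $q_0$ as follows.

An element of $Z$ that vanishes on $\Omega$ lies in $\ker P$, so it is zero. Thus evaluation at suitable finitely many points of $\Omega$ is injective on $Z$. This property is stable under small motions of the points. So there are finitely many disjoint balls $O_j\subset\Omega$ such that an element of $Z$ with a zero in each $O_j$ vanishes identically. Choose $0\ne V_j\in C_c^\infty(O_j)$ orthogonal to $\ker P$ and to all products $\psi\psi'$ with $\psi\in Z$ and $\psi'\in Z\oplus Z_-$. These are finitely many linear conditions. Put $V=\sum V_j$. For $0\ne\psi\in Z$, the function $V\psi$ is nonzero and lies in the positive spectral subspace of $A_0$.

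Let $A_t'$ be the compression of $A_0-tV$ to $Z^\perp$. For small $t$ it is invertible, and the form $\la(A_t')^{-1}V\psi,V\psi\ra$ is positive definite on $Z$, because this holds at $t=0$. Suppose that $t\ne0$ is small and $(A_0-tV)(\psi+\psi^\perp)=0$, with $\psi\in Z$ and $\psi^\perp\in Z^\perp$. Projecting to $Z^\perp$ gives $A_t'\psi^\perp=tV\psi$. Pairing with $\psi$ gives $\la\psi^\perp,V\psi\ra=0$. Hence $\psi=0$, and then $\psi^\perp=0$. So $A_0-tV$ is invertible, and we take $q=q_0+tV/n$.

In both cases $q-Q\perp\ker P$, and we put $u_0=G(q-Q)$.
\end{proof}

We shall linearize \eqref{eq} at $u_0+Tw$ for large $T$. The linearized operator may be singular for infinitely many $T$, so this parameter has to be chosen with care.

\begin{lemma}\label{resolvent}
Let $q,V\in C^\infty(M)$ be real valued, and suppose that $A=P-nq$ is invertible. There are arbitrarily large $T$ for which $A-TV$ is invertible and
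$$\|(A-TV)^{-1}\|_{L^2\to L^\infty}\le e^{T/4}.$$
\end{lemma}

\begin{proof}
Let $e_1,\dots,e_k$ be an orthonormal basis of the negative spectral subspace of $A$. Define $E:\mathbb C^k\to L^2$ by $Ez=\sqrt2\sum z_ie_i$, and put $B=|A|^{-1/2}V|A|^{-1/2}$. Then
$$A-TV=|A|^{1/2}(I-TB-EE^*)|A|^{1/2}.$$
By Weyl's law the $j$-th eigenvalue of $|A|$ is at least $cj$. So $B$ is a self-adjoint Hilbert--Schmidt operator, and its eigenvalues satisfy $\sum\beta_j^2<\infty$. Put
$$J(T)=(I-TB)^{-1},\qquad D(T)=\det\big(I-E^*J(T)E\big),$$
with $D=1$ if $k=0$. The function $D$ is meromorphic in $\mathbb C$, and $D(0)=(-1)^k$.

For real $\beta$ we have $\operatorname{Im}\frac{T}{1-T\beta}=\frac{\operatorname{Im}T}{|1-T\beta|^2}$. So for every $e\in L^2$, the function $T\la J(T)e,e\ra$ has nonnegative imaginary part in the upper half-plane. A holomorphic function $\Phi$ with this property is the quotient of the bounded functions $\Phi/(\Phi+i)$ and $1/(\Phi+i)$. By polarization, $D$ is therefore a quotient of bounded holomorphic functions in the upper half-plane. The logarithm of the boundary modulus of such a function, if it is not identically zero, is Poisson integrable \cite[Theorems 2.1 and 2.2]{Du}. That is,
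$$\int_{\mathbb R}\frac{\big|\log|D(T)|\big|}{1+T^2}\,dT<\infty .$$
Hence $\{T\ge2:|D(T)|<e^{-T/5}\}$ has finite measure with respect to $dT/T$.

If $T\ge2$ and $|1-T\beta_j|<T^{-2}$, then $T\beta_j>3/4$, so $|1-T\beta_j|<\min(1/4,2\beta_j^2)$. These $T$ have $dT/T$-measure at most $C\beta_j^2$. Summing over $j$, we find arbitrarily large $T$ with
$$\|J(T)\|\le T^2\quad\text{and}\quad|D(T)|\ge e^{-T/5}.$$
For such $T$, Cramer's rule and the identity
$$(I-TB-EE^*)^{-1}=J+JE(I-E^*JE)^{-1}E^*J$$
give $\|(A-TV)^{-1}\|_{L^2\to L^2}\le CT^{2k+4}e^{T/5}$. Finally,
$$\|v\|_{L^\infty}\le C\|Av\|_{L^2}\le C\|(A-TV)v\|_{L^2}+CT\|v\|_{L^2}.$$
The lemma follows when $T$ is large.
\end{proof}

\begin{proposition}\label{local}
Let $U\subset M$ be a nonempty open set and let $N\ge1$ be an integer. There are $\phi\in C_c^\infty(U)$ with $\|\phi\|_{C^N}\le1/N$ and $\varepsilon>0$ with the following property. If $f$ is continuous and
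\begin{equation}\label{near}
\|f-\phi\|_{L^2(U)}\le\varepsilon,\qquad\|f\|_{L^2(M\setminus U)}\le N,
\end{equation}
then \eqref{eq} has a solution with $\int_Me^{nu}\ge N$.
\end{proposition}

\begin{proof}
Take $w,u_0,q$ from Lemma \ref{peak} and put
$$u_T=u_0+Tw,\qquad q_T=Pu_T+Q=q+TPw,\qquad\phi=q_Te^{-nu_T}.$$
The support of $\phi$ lies in the compact set $\{w\ge1\}\subset U$. Therefore
$$\|\phi\|_{C^N}\le CT^{N+1}e^{-nT}.$$
Apply Lemma \ref{resolvent} with $V=nPw$. It gives arbitrarily large $T$ for which $L=P-nq_T$ satisfies $\|L^{-1}\|_{L^2\to L^\infty}\le e^{T/4}$. Fix such a $T$, large enough for all the estimates in this proof, and put $\varepsilon=\frac12e^{-T-n\max u_T}$.

Let $f$ satisfy \eqref{near} and let $\zeta=(f-\phi)e^{nu_T}$. Since $w\le-1$ outside $U$,
$$\|\zeta\|_{L^2}\le\tfrac12e^{-T}+CNe^{-nT}\le e^{-T}.$$
The function $u=u_T+v$ solves \eqref{eq} if and only if
$$v=L^{-1}\big[q_T(e^{nv}-1-nv)+\zeta e^{nv}\big].$$
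On the ball $\|v\|_{L^\infty}\le e^{-T/2}$, the right side has norm at most $CTe^{-3T/4}$ and Lipschitz constant at most $CTe^{-T/4}$. So it has a fixed point in this ball. Elliptic regularity gives $u\in W^{n,s}$ for all $s<\infty$, and $\int_Me^{nu}\ge c|\Omega|e^{nT}\ge N$.
\end{proof}

\section{A priori estimates}\label{s3}

In this section we assume the hypotheses of Theorem \ref{rigid}, in case (a) or (b), and we suppose that $u$ solves \eqref{eq}. The number $\lambda$ is small. All constants depend only on $(M,g)$ and $f_0$.

Let $p$ be the zero of $f_0$, and put
$$r=d(\cdot,p),\qquad\rho=\sqrt\lambda,\qquad b=1+r/\rho.$$
Let $F=f$ in case (a) and $F=-f$ in case (b). Thus $\|F-(f_0-\lambda)\|_{C^1}\le\lambda^2$, and
\begin{equation}\label{F}
|f|\le2(\lambda+f_0)\simeq\lambda b^2;\qquad b\le C\ \text{ and }\ |\nabla F|\le C\rho\ \text{ on }\{F\le\lambda\}.
\end{equation}
Define
$$\sigma=fe^{nu},\qquad m^\pm=\int_M\sigma^\pm>0,\qquad m=m^++m^-,\qquad W=\int_M(\lambda+f_0)e^{nu}.$$
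Then $m^+-m^-=\kappa$. Moreover $u=\bar u+G\sigma+h$, where $h=-GQ$ is a fixed smooth function.

We first remove the contribution of the net curvature $\kappa$. Let $\nu$ be the uniform probability density on $B_\rho(p)$. By \eqref{G}, its potential is $\omega=G\nu=-\gamma\log(\rho b)+O(1)$. Put
$$\tau=\sigma-\kappa\nu,\qquad v=G\tau-\la G\tau,\nu\ra.$$
Then $\int_M\tau=0$, $\la v,\nu\ra=0$ and $v(x)=\int_M\Gamma(x,y)\sigma(y)$, where
$$\Gamma(x,y)=G(x,y)-\omega(x)-\omega(y)+\la\omega,\nu\ra=\gamma\log\frac{\rho\,b(x)b(y)}{d(x,y)}+O(1).$$
By the triangle inequality and \eqref{F},
\begin{equation}\label{Gamma}
\Gamma\ge-C\ \text{ everywhere},\qquad\Gamma\le C+\gamma\log(1+\rho/d)\ \text{ if }F(x)<0\text{ or }F(y)<0.
\end{equation}
Put $a=n\gamma\kappa$. Thus $a\le0$ in case (a), and $a>2n$ in case (b). Since $u-v-\kappa\omega-h$ is constant, there is a real number $\ell$ such that
\begin{equation}\label{ell}
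e^{nu}\simeq\lambda^{-1}\rho^{-n}b^{-a}e^{n(v-\ell)},\qquad W\simeq\rho^{-n}\int_Mb^{2-a}e^{n(v-\ell)}.
\end{equation}

Fix a cut-off function $0\le\chi\le1$, equal to $1$ near $p$ and supported in a small geodesic ball on which $r\partial_rf_0\ge f_0$. Let $X=\chi r\nabla r$, and let
$$K(x,y)=(X_x+X_y)G(x,y).$$

\begin{lemma}\label{K}
The function $K$ is the kernel of an operator of order $-n$. Off the diagonal it satisfies $|K|\le C$ and $|\nabla K|\le C/d$, and $K(x,y)\to-\gamma$ as $(x,y)\to(p,p)$. Moreover,
\begin{equation}\label{Poh}
\int_M(Xf)e^{nu}=-\frac n2\la\sigma,K\sigma\ra-\int_M(\dv X+nXh)\,\sigma .
\end{equation}
\end{lemma}

\begin{proof}
The operator in question is $[X,G]-G\dv X$, which has order $-n$. In the same way $(X_x+X_y)R_1$ is the kernel of an operator of order at most $-n-1$, so it satisfies \eqref{R}. For $y=p$ it is bounded by $Cr(x)^{1/2}$, so it vanishes at $(p,p)$.

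The field $X_x+X_y$ is tangent to the diagonal. Hence the smooth function $(X_x+X_y)d^2$ vanishes there to second order. This gives the bounds for $(X_x+X_y)\log d$ and its gradient. In normal coordinates at $p$ we have $X=x^i\partial_i$ and $d^2=a_{ij}(x,y)(x-y)^i(x-y)^j$ with smooth $a_{ij}$. So $(X_x+X_y)\log d\to1$ at $(p,p)$.

Finally, integration by parts gives
$$n\int_M(Xu)\sigma=-\int_M(Xf+f\dv X)e^{nu},$$
while the symmetry of $G$ gives $\int_M(Xu)\sigma=\frac12\la\sigma,K\sigma\ra+\int_M(Xh)\sigma$.
\end{proof}

\begin{lemma}\label{basic}
The following estimates hold:
\begin{gather}
\iint\frac\rho{d(x,y)}\,\sigma^-(x)\sigma^+(y)\le CmW,\label{cross}\\
W\le Cm+C|\la\sigma,K\sigma\ra|\le C(m+m^2),\label{W}\\
\ell\ge-\tfrac1n\log(CW),\label{elllow}\\
m^-\Big(\ell+\tfrac1n\log(cm^-)\Big)\le\la\sigma^-,v\ra\le Cm^2\log(2+m).\label{ellup}
\end{gather}
\end{lemma}

\begin{proof}
Suppose that $F(x)<0<F(y)$. Follow a minimizing geodesic from $x$ to $y$ until the first zero of $F$. By \eqref{F}, this gives $|F(x)|\le C\rho\,d(x,y)$. So the left side of \eqref{cross} is at most $Cm\lambda\int_Me^{nu}\le CmW$.

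We have $XF\ge\chi f_0-C\lambda^2$, $f_0\le\chi f_0+C|f|$ and $\lambda\le f_0+|f|+\lambda^2$. For small $\lambda$ these give
$$\lambda+f_0\le4XF+C|f|.$$
Now \eqref{W} follows from Lemma \ref{K}.

By \eqref{ell} and Jensen's inequality, $W\ge c\la\nu,e^{n(v-\ell)}\ra\ge ce^{-n\ell}$. This is \eqref{elllow}.

Next, \eqref{ell} gives
$$\int_Me^{-n(v-\ell)}\sigma^-\le C\lambda^{-1}\rho^{-n}\int_Mf^-b^{-a}\le C.$$
In case (a) the last inequality holds because $b\le C$ on $\{f<0\}$. In case (b) it holds because $a-2>n$. Jensen's inequality for the probability density $\sigma^-/m^-$ proves the first half of \eqref{ellup}.

For the second half, use \eqref{Gamma} together with
$$\log\Big(1+\frac\rho d\Big)\le\log(1+m)+\frac{\rho}{(1+m)d}.$$
By \eqref{cross} and \eqref{W}, we obtain
$$\la\sigma^-,v\ra\le Cm^2\log(2+m)+\frac{CmW}{1+m}\le Cm^2\log(2+m).\qedhere$$
\end{proof}

For $0<t\le1$ let $H_t=e^{t^2\Delta}$. Its kernel is a symmetric probability density with the standard bounds
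\begin{equation}\label{heat}
H_t(x,y)\le Ct^{-n}e^{-cd^2/t^2},\qquad H_t(x,y)\ge ct^{-n}\ \text{ if }d\le t.
\end{equation}
In particular, $\int H_t(x,y)d^\beta\,dy\le Ct^\beta$ for $0<\beta\le1$.

\begin{lemma}\label{smooth}
Let $R$ have order at most $-n-1$. The following bounds hold for the kernels:
$$|G-H_tG|\le C\frac td,\qquad|K-H_tKH_t|\le C\min\Big(1,\frac td\Big),$$
$$|R-H_tR|+|R-H_tRH_t|\le Ct^{1/2}.$$
\end{lemma}

\begin{proof}
By \eqref{G},
$$|G(x',y)-G(x,y)|\le Cd(x,x')\Big(\frac1{d(x,y)}+\frac1{d(x',y)}\Big).$$
Integrate this against $H_t(x,x')$. The region $d(x',y)\ge d/2$ contributes at most $Ct/d$. The remaining region contributes at most $C(d/t)^ne^{-cd^2/t^2}\le Ct/d$.

By Lemma \ref{K},
$$|K(x',y')-K(x,y)|\le C\min\Big(1,\frac{d(x,x')+d(y,y')}{d(x,y)}\Big),$$
and this gives the second bound. The last bound follows from \eqref{R}.
\end{proof}

The next lemma is the main estimate. Its constant does not depend on $\lambda$.

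\begin{lemma}\label{mass}
We have $m\le C$.
\end{lemma}

\begin{proof}
We may assume that $m$ is large. Then $m^\pm\ge m/3$, and Lemma \ref{basic} gives
\begin{equation}\label{large}
W\le Cm^2,\qquad|\ell|\le Cm\log m,\qquad\la\sigma^-,v\ra\ge m^-\ell.
\end{equation}
Write $\|\zeta\|_{(s)}=\|(1-\Delta)^{s/2}\zeta\|_{L^2}$, and define
$$\delta=\rho m^{-4},\qquad S=H_\delta^2=H_{\sqrt2\delta},\qquad\mathcal E=\|H_\delta\tau\|_{(-n/2)}^2.$$

\medskip\noindent\emph{Step 1: $\mathcal E\le Cm\log m$.}
The function $H_\delta\tau$ has mean zero, so \eqref{P} gives $\mathcal E\le C\la H_\delta\tau,GH_\delta\tau\ra$. Write $G=(1-\Delta)^{-n/2}+R_2$, where $R_2$ has order at most $-n-1$. The first summand commutes with $H_\delta$, and its product with $1-S$ is a nonnegative operator. Since $\delta^{1/2}m^2\le1$, Lemma \ref{smooth} applied to $R_2$ gives
\begin{equation}\label{comm}
\la H_\delta\tau,GH_\delta\tau\ra\le\la S\tau,G\tau\ra+C,\qquad\la\sigma^-,(1-S)G\sigma^-\ra\ge-C.
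\end{equation}
Using $\int_MS\tau=0$ and $\la\nu,v\ra=0$, we have
\begin{equation}\label{split}
\la S\tau,G\tau\ra=\la S\tau,v\ra=\la\sigma^+,Sv\ra-\la\sigma^-,v\ra+\la\sigma^-+\kappa\nu,(1-S)G\tau\ra.
\end{equation}
Insert $\tau=\sigma^+-\sigma^--\kappa\nu$ in the last term, and recall that $|(1-S)G|\le C\delta/d$. The terms containing $\nu$ are $O(m\delta/\rho)$, because $\sup_x\int\nu(y)/d\,dy\le C/\rho$. The term pairing $\sigma^-$ with $\sigma^+$ is $O(mW\delta/\rho)$, by \eqref{cross}. The remaining term is bounded above by \eqref{comm}. So the last term of \eqref{split} is at most $C$.

If $f(x)>0$, Jensen's inequality and \eqref{ell} give
$$e^{n(Sv(x)-\ell)}\le CW\rho^n\sup_yS(x,y)b(y)^{a-2}\le CW(\rho/\delta)^n.$$
For the second inequality, in case (a) we use $b^{a-2}\le1$. In case (b) we have $b(x)\le C$, so $b(y)\le C(1+d/\delta)$, and the Gaussian factor in \eqref{heat} absorbs the power of $b(y)$. Thus $Sv\le\ell+C\log m$ on $\{f>0\}$. By \eqref{large} and \eqref{split},
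$$\la S\tau,G\tau\ra\le(m^+-m^-)\ell+Cm\log m=\kappa\ell+Cm\log m\le Cm\log m.$$

\medskip\noindent\emph{Step 2: $W\le Cm\log m$.}
The kernel $K$ is bounded, so $\la\sigma,K\sigma\ra=\la\tau,K\tau\ra+O(m)$. The operator $K$ has order $-n$, so $|\la H_\delta\tau,KH_\delta\tau\ra|\le C\mathcal E$. Put $s=m\delta$, and note that $\min(1,\delta/d)\le\mathbf 1_{\{d\le s\}}+1/m$. Then Lemma \ref{smooth} gives
$$|\la\sigma,K\sigma\ra|\le C\mathcal E+Cm+C\iint_{d\le s}|\sigma(x)||\sigma(y)|.$$
By \eqref{heat}, the double integral is at most
$$Cs^n\la|\sigma|,H_s|\sigma|\ra=Cs^n\la\sigma,H_s\sigma\ra+4Cs^n\la\sigma^-,H_s\sigma^+\ra.$$
Since $s^nH_s\le Cs/d$, estimate \eqref{cross} bounds the last term by $CmWs/\rho\le C$. Since $s^nH_s\le C$, we have $s^n\la\sigma,H_s\sigma\ra\le s^n\la\tau,H_s\tau\ra+Cm$. Finally, as $2\delta\le s\le1$,
$$s^ne^{-s^2\xi}\le C(1+\xi)^{-n/2}e^{-2\delta^2\xi}\qquad\text{for all }\xi\ge0.$$
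The spectral theorem for $-\Delta$ therefore gives $s^n\la\tau,H_s\tau\ra\le C\mathcal E$. The claim follows from Step 1 and \eqref{W}.

\medskip\noindent\emph{Step 3: conclusion.}
Let $\varphi=\min(F/\lambda,1)$. By \eqref{F},
$$|\varphi|\le2,\qquad\|\nabla\varphi\|_{L^\infty}\le C/\rho,\qquad\|\nabla\varphi\|_{L^2}^2\le C\rho^{n-2},\qquad F^2\le2(\lambda+f_0)\varphi F.$$
The last inequality and the Cauchy--Schwarz inequality give $m^2\le2W|\la\varphi,\sigma\ra|$. So by Step 2,
\begin{equation}\label{lower}
\frac m{\log m}\le C|\la\varphi,\sigma\ra|\le C|\la\varphi,\tau\ra|+C.
\end{equation}
Put $t=\rho m^{-1/n}$ and $t'=(t^2-\delta^2)^{1/2}\simeq t$. Then $\|\varphi-H_t\varphi\|_{L^\infty}\le Cm^{-1/n}$. By the spectral theorem,
$$\|H_{t'}\varphi\|_{(n/2)}^2\le C\|\varphi\|_{L^2}^2+Ct^{2-n}\|\nabla\varphi\|_{L^2}^2\le Cm^{1-2/n}.$$
Hence, by Step 1,
$$|\la\varphi,\tau\ra|\le|\la\varphi-H_t\varphi,\tau\ra|+|\la H_{t'}\varphi,H_\delta\tau\ra|\le Cm^{1-1/n}(\log m)^{1/2}.$$
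Together with \eqref{lower} this gives $m^{1/n}\le C(\log m)^{3/2}$, and so $m\le C$.
\end{proof}

\section{Proof of the main theorems}\label{s4}

\begin{proof}[\bf Proof of Theorem \ref{germ}]
Choose disjoint balls $U_j\subset M\setminus\{p\}$ that shrink to $p$. Let $\phi_j$ be given by Proposition \ref{local} for $U=U_j$ and $N=j$. The supports are disjoint and $\|\phi_j\|_{C^j}\le1/j$. So $\phi=\sum_j\phi_j$ converges in every $C^k$ norm, and all its derivatives vanish at $p$.

Suppose that $f=\phi$ near $p$. For all large $j$ we have $f=\phi_j$ on $U_j$ and $\|f\|_{L^2}\le j$. Thus \eqref{eq} has a solution of volume at least $j$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{flex}]
(a) For large $j$, let $U_j=B_{1/(2j)}(p)$. Choose a cut-off function $0\le\chi_j\le1$ supported in $B_{1/j}(p)$, with $\chi_j=1$ on $U_j$ and $|\nabla\chi_j|\le Cj$. Let $\phi_j$ be given by Proposition \ref{local} for $U=U_j$ and $N=j$, and put
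$$f_j=(1-\chi_j)f+\phi_j.$$
Since $f(p)=0$, we have $\|f_j-f\|_{C^0}\le C/j$ and $\|f_j-f\|_{C^1}\le C$. Hence $f_j\to f$ in $C^{0,\alpha}$ for every $\alpha<1$. For large $j$, the function $f_j$ satisfies \eqref{near} with strict inequalities. So $f_j$, and every continuous function sufficiently close to it in $C^0$, is the Q-curvature of a conformal metric of volume at least $j$.

(b) Let $\mathcal O_N$ be the interior of the set of $f\in\mathcal S^\alpha$ for which \eqref{eq} has a solution of volume at least $N$. Smooth functions are dense in $\mathcal S^\alpha$, and each of them has a zero because $M$ is connected. By the proof of (a), each $\mathcal O_N$ is dense. The set $\mathcal O_1$ gives the first assertion, and $\bigcap_N\mathcal O_N$ gives the second.

(c) Choose $N$ with $\|f\|_{L^2}\le N$ and $\inf_Uf<-1/N<1/N<\sup_Uf$. Let $\phi$ and $\varepsilon$ be given by Proposition \ref{local}. Since $U$ is connected, every value of $\phi$ is a value of $f|_U$.

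Fix $\eta>0$. By Vitali's covering theorem there are finitely many disjoint closed geodesic balls $D_i\subset U$ which cover $U$ up to volume $\eta$, and on each of which $\phi$ oscillates by less than $\eta$. Choose distinct points $z_i\in U$, with neighborhoods $D_i'\subset U$, such that
$$|f(z)-\phi(x)|<2\eta\qquad\text{for all }z\in D_i',\ x\in D_i.$$
As $U$ is connected and $n\ge2$, there is a diffeomorphism $\Psi_1$, compactly supported in $U$, that sends the center of each $D_i$ to $z_i$. There is another one, $\Psi_2$, that shrinks each $D_i$ toward its center so that $\Psi_2(D_i)\subset\Psi_1^{-1}(D_i')$. Then $\Psi=\Psi_1\circ\Psi_2$ satisfies
$$\|f\circ\Psi-\phi\|_{L^2(U)}\le C(\eta+\sqrt\eta),$$
with $C$ independent of $\eta$, and $f\circ\Psi=f$ outside $U$. For small $\eta$, the function $f\circ\Psi$ satisfies \eqref{near}.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{rigid}]
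Suppose that there are solutions along a sequence $\lambda\to0$, and use the notation of Section \ref{s3}. By Lemma \ref{mass} and \eqref{W},
$$m\le C,\qquad W\le Cm.$$

(a) Here $m^-\ge m/2$, so \eqref{ellup} gives $e^{-n\ell}\ge cm$. Since $G\tau$ has mean zero,
$$\bar v=-\la G\tau,\nu\ra=\int_M\big(\la\omega,\nu\ra-\omega\big)\sigma=\int_M\big(\gamma\log b+O(1)\big)\sigma.$$
We have $b\ge1$ everywhere and $b\le C$ on $\{f<0\}$. Hence $\bar v\ge-Cm\ge-C$. As $a\le0$, \eqref{ell} and Jensen's inequality give
$$Cm\ge W\ge c\rho^{-n}e^{n(\bar v-\ell)}\ge c\rho^{-n}m.$$
This is impossible as $\rho\to0$.

(b) By \eqref{elllow}, $\ell\ge-C$. Fix $r_0>0$. For small $\lambda$, every $x$ with $r(x)\ge r_0$ has distance at least $\rho$ from $\{f>0\}$. For such $x$, \eqref{Gamma} gives $v(x)\le Cm\le C$. By \eqref{F} and \eqref{ell},
$$\int_{\{r\ge r_0\}}|\sigma|\le C(r_0)\,\rho^{a-2-n}\longrightarrow0,$$
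because $a>2n>n+2$. Thus $|\sigma|$ has bounded mass and concentrates at $p$, while $\int_M\sigma=\kappa$.

By Lemma \ref{K}, $\la\sigma,K\sigma\ra\to-\gamma\kappa^2$. Also $\dv X(p)=n$ and $X(p)=0$. So \eqref{Poh} gives
$$\int_M(Xf)e^{nu}\longrightarrow\frac{n\gamma}2\kappa^2-n\kappa=n\kappa\Big(\frac\kappa\Lambda-1\Big)>0.$$
On the other hand $Xf\le-Xf_0+C\lambda^2\le C\lambda^2$. So the same integral is at most $C\lambda W$, which tends to zero. This contradiction completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Corollary \ref{cor}]
The implication (i)$\Rightarrow$(ii) is known \cite{CY,BFR,NZ}, and we recall the argument. Under \eqref{P}, the Adams--Fontana inequality states that
$$\log\int_Me^{n(u-\bar u)}\le\frac n{2\Lambda}\la u,Pu\ra+C.$$
Hence, for $0<\kappa<\Lambda$, the functional
$$\frac n2\la u,Pu\ra+n\la Q,u\ra-\kappa\log\int_Mfe^{nu}$$
is coercive on the nonempty set $\{u\in H^{n/2}:\bar u=0,\ \int_Mfe^{nu}>0\}$. It attains its minimum there, and a minimizer solves \eqref{eq} after the addition of a constant.

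The implication (ii)$\Rightarrow$(iii) is trivial. If (i) fails, then $\kappa\le0$ or $\kappa>\Lambda$. Every closed manifold carries a function $f_0$ as in Theorem \ref{rigid}. That theorem gives a smooth sign-changing function with a $C^1$ neighborhood disjoint from $\mathcal Q$, so (iii) fails.
\end{proof}

\end{document}
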